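\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\triv}{\mathbf{triv}}
\newcommand{\catmod}{\mathbf{mod}}
\newcommand{\stmod}{\mathbf{stmod}}
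\newcommand{\sE}{s\calE_k^V(G)}
\newcommand{\eE}{e\calE_k^V(G)}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Nb}{\overline{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Strongly endotrivial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C20, 20J05, 16G60}
\keywords{Endotrivial complex, relative projectivity, $p$-permutation, relative syzygy, h-marks}

\begin{abstract}
Fix a finite group $G$, a field $k$ of characteristic $p>0$, and an absolutely $p$-divisible $kG$-module $V$. Miller introduced three notions of $V$-endotriviality for complexes of $p$-permutation modules. He characterized two of them locally and showed that the associated groups are finitely generated. We treat the third, strong $V$-endotriviality, which had been understood only for projective $V$. A weakly $V$-endotrivial complex is strongly $V$-endotrivial as soon as this holds on the $p$-subgroups whose Frattini subgroup lies in a vertex of $V$. The group of strongly $V$-endotrivial complexes is finitely generated only when $V$ is projective. When the vertices of $V$ have order at most two, we describe this group by means of a new family of h-marks. In all other cases, over a perfect field, it contains a free abelian group whose basis is indexed by the indecomposable finite-dimensional $k\langle x,y\rangle$-modules.
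\end{abstract}

\maketitle

\section{Introduction}

Lassueur \cite{CL11} used Okuyama's notion of projectivity relative to a module to define relatively endotrivial modules. Miller \cite{M24} carried this idea over to the bounded homotopy category of $p$-permutation modules, whose invertible objects he went on to classify in \cite{M25}.

A module or bounded complex is \textit{$V$-projective} if it is a direct summand of $V\otimes Y$ for some module or bounded complex $Y$. We always assume that $V$ is \textit{absolutely $p$-divisible}, meaning that $k$ is not $V$-projective. A complex of $V$-projective modules need not be $V$-projective, and this leads to several relative notions.

\begin{definition}[{\cite[Definition 6.1]{M24}}]
Let $C$ be a bounded complex of $p$-permutation $kG$-modules admitting a homotopy equivalence $C^*\otimes C\simeq k\oplus D$. Then $C$ is called
\begin{enumerate}
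\item \textit{weakly $V$-endotrivial} if $D$ can be taken to be a bounded complex of $V$-projective modules;
\item \textit{strongly $V$-endotrivial} if $D$ can be taken to be a $V$-projective complex;
\item \textit{$V$-endosplit-trivial} if $D$ can be taken to be a $V$-projective module in degree zero.
\end{enumerate}
The corresponding groups under tensor product are $w\calE^V_k(G)$, $\sE$, and its subgroup $\eE$.
\end{definition}

Let $\calX_V$ be the set of $p$-subgroups $P$ for which $\Res^G_PV$ is absolutely $p$-divisible. For notions (a) and (c) one may assume that $V$ is $p$-permutation, in which case $P\in\calX_V$ means that the Brauer construction $V(P)$ is zero. Miller's detection theorem \cite[Theorem 7.2, Corollary 8.4]{M24} states that $C$ is weakly $V$-endotrivial exactly when $\dim_k H_*(C(P))=1$ for all $P\in\calX_V$. It is $V$-endosplit-trivial exactly when, in addition, each $C(P)$ has homology in a single degree. These degrees are the \textit{h-marks} of $C$, and Miller uses them to show that $w\calE^V_k(G)$ and $\eE$ are finitely generated \cite[Theorems 9.3, 9.7]{M24}.

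Notion (b) is the direct analogue of Lassueur's definition: $\sE$ is the Picard group of the homotopy category modulo $V$-projective objects. Miller showed that $\sE=\eE$ for projective $V$ \cite[Theorem 11.1]{M24}. He posed the general classification as a problem at the end of \cite[Section 6]{M24}, and the comparison of the three notions is recorded as open at the end of \cite[Section 2]{M25}. The subsequent work that we know of \cite{M25,M26,Hu26} deals with endosplit complexes.

Our first result extends the detection theorem to strong $V$-endotriviality, for arbitrary $V$. By a \textit{vertex of $V$} we mean a vertex of an indecomposable summand. The statement combines Theorem \ref{thm:detect} with Propositions \ref{prop:sharp} and \ref{prop:nohom}.

\begin{theorem}\label{thm:A}
Let $C$ be a bounded complex of $p$-permutation $kG$-modules.
\begin{enumerate}
\item $C$ is strongly $V$-endotrivial if and only if it is weakly $V$-endotrivial and $\Res^G_QC$ is strongly $\Res^G_QV$-endotrivial for every $Q\in\calX_V$ whose Frattini subgroup lies in a vertex of $V$.
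\item If $V$ is $p$-permutation, this is optimal: any set of subgroups in $\calX_V$ which suffices for the test in (a) contains an overgroup of a conjugate of each such $Q$.
\item The modules $H_i(C(P))$ determine, for all $C$, whether $C$ is strongly $V$-endotrivial if and only if $V$ is projective.
\end{enumerate}
\end{theorem}

The structure of $\sE$ depends on the largest order $q(V)$ of a vertex of $V$, where we set $q(0)=1$. The case $q(V)=1$ is the projective case settled by Miller. The remaining cases are treated in Corollary \ref{cor:fg} and Theorems \ref{thm:two} and \ref{thm:wild}.

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item $\sE$ is finitely generated if and only if $\sE=\eE$, if and only if $V$ is projective.
\item Suppose $q(V)=2$, and let $\calP$ represent the conjugacy classes of vertices of $V$ of order two. There is a split exact sequence
\[0\to\eE\to\sE\xrightarrow{\ j\ }\bigoplus_{P\in\calP}\ \bigoplus_{s\in\Z\setminus\{0,-1\}}\Z\to0.\]
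The map $j$ is defined by local homological data, and the splitting by explicit mapping cones.
\item Suppose $q(V)>2$. If $p=2$, suppose also that $k$ is perfect or that $V$ is $p$-permutation. Then there are strongly $V$-endotrivial complexes $C_N$, one for each isomorphism class of indecomposable finite-dimensional modules $N$ over the free algebra $k\langle x,y\rangle$, whose classes are linearly independent in $\sE/\eE$. The rank of $\sE$ is $\max(\aleph_0,|k|)$.
\end{enumerate}
\end{theorem}

In case (b), the same local data give a criterion for strong $V$-endotriviality (Theorem \ref{thm:criterion}). In case (c), a list of the strongly $V$-endotrivial complexes would have to contain a list of the indecomposable pairs of matrices up to similarity, so the problem is wild in this sense. We do not determine the torsion subgroup of $\sE$ in case (c). When the hypothesis on $p=2$ fails, we prove only that the rank is infinite.

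Several earlier ideas enter the proofs. Relative syzygies were used to construct relatively endotrivial modules in \cite{CL11}. Relative projectivity for complexes and in tensor-triangulated categories is developed in \cite{CWZ20,BS21}, and Lemma \ref{lem:syz} is a form of a standard fact from that theory. Theorem \ref{thm:A} rests on a relative version of Chouinard's theorem \cite{Ch76}, which we derive from work of Balmer and Gallauer \cite{BG25}. Theorem \ref{thm:B}(b) uses Dugger, Hazel, and May's classification of complexes for the group of order two \cite{DHM24}, and an adaptation of Puig's multiplicity modules (see \cite{Th95}). Grevstad and May \cite{GM25} showed that the whole homotopy category is wild for $p$-groups of order greater than two. Theorem \ref{thm:B} exhibits the same threshold for relatively invertible objects, but does not use their result.

Section 2 sets up relative syzygies, and Section 3 proves Theorem \ref{thm:A}. Section 4 gives a criterion for relative syzygies to be linearly independent. Sections 5 and 6 treat the cases $q(V)=2$ and $q(V)>2$.

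\textbf{Notation:} Modules are finitely generated and are identified with complexes in degree zero. Complexes are bounded unless stated otherwise, $Y[n]_i=Y_{i-n}$, and $\otimes=\otimes_k$. We put $\calK(G)=K^b({}_{kG}\triv)$, the full subcategory of $K^b({}_{kG}\catmod)$ on complexes of $p$-permutation modules. Both are Krull--Schmidt categories. We write $Y\mid Y'$ if $Y$ is a direct summand of $Y'$. A complex is \textit{perfect} if it is homotopy equivalent to a bounded complex of projectives. The truncation $\tau_{\le d}$ retains the homology in degrees at most $d$. Following \cite{R89}, we identify ${}_{kG}\stmod$ with the quotient of $D^b({}_{kG}\catmod)$ by the perfect complexes. Finally, $\calF_V$ is the set of all subgroups of vertices of $V$. For $p$-permutation $V$, $V$-projectivity agrees with projectivity relative to $\calF_V$ \cite[Theorem 3.7]{M24}.

\section{Relative syzygies for chain complexes}

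We work in $K^b({}_{kG}\catmod)$. For a complex $W$, let $\gen W$ be the class of direct summands of complexes $W\otimes Y$. It contains $W^*$, because $W^*\mid W^*\otimes W\otimes W^*$. By Krull--Schmidt, a complex without contractible summands is $V$-projective if and only if it lies in $\gen V$.

Two standard facts will be used repeatedly. First, if the Euler characteristic of $Y$ is prime to $p$, then $k\mid Y^*\otimes Y$, and so $W\in\gen{W\otimes Y}$ for every $W$. In particular, $V$-projective modules have dimension divisible by $p$. Second, if $H_i(Y)$ is projective, and hence injective, then $H_i(Y)[i]$ is a direct summand of $Y$.

\begin{definition}
A morphism $\epsilon:W\to k$ is \textit{counital} if $\epsilon\otimes W:W\otimes W\to W$ is a split epimorphism.
\end{definition}

The augmentation $kG\to k$ and the evaluation maps $\ev:M^*\otimes M\to k$ are counital. So are tensor products of counital maps, and sums $W\oplus W'\to k$ of counital maps. If $W\to k$ is counital for a subgroup $H$, then so is the adjoint $\Ind_H^GW\to k$, by the projection formula.

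\begin{lemma}\label{lem:syz}
Let $W\xrightarrow{\epsilon}k\xrightarrow{\eta}C\to W[1]$ be an exact triangle with $\epsilon$ counital.
\begin{enumerate}
\item If $Y\in\gen W$, then $\epsilon\otimes Y$ is a split epimorphism, and every morphism $Y\to Y'$ factors through $\epsilon\otimes Y'$.
\item If $k\notin\gen W$, then $C^*\otimes C\simeq k\oplus D$ with $D\in\gen W$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\eta\otimes W=0$, so $\eta\otimes Y=0$ for $Y\in\gen W$. Thus $\epsilon\otimes Y$ has a section $\sigma$, and any $f:Y\to Y'$ equals $(\epsilon\otimes Y')(W\otimes f)\sigma$. This proves (a).

For (b), consider the exact triangles
\[W\otimes C^*\xrightarrow{a_1}C^*\xrightarrow{\eta\otimes C^*}C\otimes C^*,\qquad W^*[-1]\xrightarrow{a_2}C^*\xrightarrow{\eta^*}k.\]
Both right-hand maps vanish after tensoring with $W$. By (a), they therefore annihilate every morphism from an object of $\gen W$. Hence each $a_i$ factors through the other. Computing the cone of $(a_1,a_2)$ in two ways gives
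\[(C\otimes C^*)\oplus W^*\simeq k\oplus(W\otimes C^*)[1],\]
and the claim follows by Krull--Schmidt.
\end{proof}

We call $C$ a \textit{relative syzygy}. If $W\in\calK(G)\cap\gen V$, it is strongly $V$-endotrivial.

\begin{lemma}\label{lem:one}
Suppose $C^*\otimes C\simeq k\oplus D$, and let $Y\notin\gen D$ be indecomposable. In a decomposition of $Y\otimes C$ into indecomposables, exactly one term lies outside $\gen D$.
\end{lemma}
\begin{proof}
A complex $Y'$ lies in $\gen D$ if and only if $Y'\otimes C^*$ does, and $Y\otimes C\otimes C^*\simeq Y\oplus(Y\otimes D)$ has exactly one term outside $\gen D$.
\end{proof}

Taking $Y=k$ shows that a strongly $V$-endotrivial complex has a unique indecomposable summand outside $\gen V$, its \textit{cap}. Two complexes have the same class in $\sE$ if and only if their caps are isomorphic \cite[Remark 6.8]{M24}. For $c\in\sE$ with cap $C$, define $D_c$ by $C^*\otimes C\simeq k\oplus D_c$. The cap of $c+c'$ is a summand of the tensor product of the two caps, so
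\begin{equation}\label{eq:D}
D_{-c}\simeq D_c,\qquad D_{c+c'}\in\gen{D_c\oplus D_{c'}}.
\end{equation}
Moreover, $c\in\eE$ if and only if $D_c$ is homotopy equivalent to a module in degree zero.

\section{An equivalent definition of strong $V$-endotriviality}

We need the following description of the points of the Balmer spectrum.

\begin{theorem}[Balmer--Gallauer \cite{BG25}]\label{thm:BG}
Every prime thick tensor ideal of $\calK(G)$ is, for some $p$-subgroup $H$, the preimage of a prime of $D^b({}_{k[N_G(H)/H]}\catmod)$ under the functor $Y\mapsto Y(H)$.
\end{theorem}

For $V=kG$ and $D$ a module, the next result is Chouinard's theorem. In it, projectivity is meant in the category of complexes, not up to homotopy.

\begin{prop}\label{prop:chouinard}
Let $V\ne0$. A complex $D$ of $kG$-modules is $V$-projective if and only if $\Res^G_QD$ is $\Res^G_QV$-projective for every $p$-subgroup $Q$ with $\Phi(Q)\in\calF_V$.
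\end{prop}
\begin{proof}
Necessity is clear. For sufficiency, it is enough to prove relative projectivity on a Sylow $p$-subgroup, and we prove it on all $p$-subgroups $Q$ by induction. Thus we assume that $\Phi(Q)\notin\calF_V$ and that $D$ is $V$-projective on every proper subgroup of $Q$. We omit $\Res^G_Q$ from the notation. Let $\calF$ be the set of subgroups of $Q$ in $\calF_V$. By the Mackey formula, $V$ is projective relative to $\calF$.

Put $A=V^*\otimes V$, and let $B$ be the algebra of $k$-linear chain endomorphisms of $D$, with the conjugation action of $Q$. The complex $D$ is $V$-projective on $L\le Q$ if and only if $\ev\otimes D$ has an $L$-equivariant section. Such a section is an element $z\in(A\otimes B)^L$ with $(\ev\otimes B)(z)=1_B$. Given $z$, the map $b\mapsto zb$ shows that $B$ is $V$-projective on $L$. Hence $k[Q/L]\otimes B$ is $V$-projective for all $L<Q$.

Let $\Omega=\ker(\ev)$. Splice the sequences $(0\to\Omega\to A\to k\to0)\otimes\Omega^{\otimes n}$ and their duals to obtain an unbounded complex
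\[T=(\cdots\to A\otimes\Omega\to A\xrightarrow{\ev^*\circ\ev}A^*\to A^*\otimes\Omega^*\to\cdots).\]
Its terms are $V$-projective, and $T\otimes V$ is contractible. Let $\calN$ consist of those $Y\in\calK(Q)$ for which $(T\otimes Y\otimes Y'\otimes B)^Q$ is exact for all $Y'\in\calK(Q)$. This is a thick tensor ideal, and it contains $k[Q/L]$ for all $L<Q$.

Let $\Sigma=\bigsqcup_{P\in\calF}Q/P$, and let $K$ be the Koszul complex of the augmentation $k\Sigma\to k$. Its terms $\bigwedge^ik\Sigma$ are monomial modules for a $p$-group, hence permutation modules. Each $P\in\calF$ fixes a point of $\Sigma$, so $\Res^Q_PK$ is contractible. Therefore $T_i\otimes K$ is contractible for every $i$. Since $K$ is bounded, it follows that $K\in\calN$.

Suppose that $\calN$ is proper. It then lies in a prime. By Theorem \ref{thm:BG}, there is $H\le Q$ such that the complexes $Y(H)$, for $Y\in\calN$, lie in a proper thick ideal of the derived category of $N_Q(H)/H$. There are three cases.
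\begin{itemize}
\item If $H\notin\calF$, then $K_1(H)=0$, so $k\mid K(H)$.
\item If $H$ is not normal in $Q$, then $k[Q/N_Q(H)]\in\calN$ and $k\mid k[Q/N_Q(H)](H)$.
\item If $H\in\calF$ is normal, then $\Phi(Q)\not\le H$, so $Q/H$ is not elementary abelian. By Serre's theorem \cite{Se65}, some product of Bocksteins of nonzero classes in $H^1(Q/H,\F_p)$ vanishes. The cone of each factor is a shift of a complex $k[Q/L]\to k[Q/L]$ with $H\le L<Q$. Thus $k$ lies in the thick ideal generated by the modules $k[Q/L]=k[Q/L](H)$.
\end{itemize}
Each case gives a contradiction. Hence $k\in\calN$, and $(T\otimes B)^Q$ is exact. The cycle $\ev^*(1)\otimes1_B$ is then the boundary of some $z\in(A\otimes B)^Q$. Since $\ev^*$ is injective, $(\ev\otimes B)(z)=1_B$, and $D$ is $V$-projective on $Q$.
\end{proof}

\begin{theorem}\label{thm:detect}
A complex $C\in\calK(G)$ is strongly $V$-endotrivial if and only if it is weakly $V$-endotrivial and $\Res^G_QC$ is strongly $\Res^G_QV$-endotrivial for all $Q\in\calX_V$ with $\Phi(Q)\in\calF_V$.
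\end{theorem}
\begin{proof}
Necessity and the case $V=0$ are clear. For sufficiency, write $C^*\otimes C\simeq k\oplus D$ with $D$ a complex of $V$-projective modules. Let $Q$ be a $p$-subgroup with $\Phi(Q)\in\calF_V$. If $Q\notin\calX_V$, every complex of $kQ$-modules is $\Res^G_QV$-projective. If $Q\in\calX_V$, the hypothesis and Krull--Schmidt show that $\Res^G_QD$ is the sum of a $\Res^G_QV$-projective complex and a contractible one. The latter is a sum of complexes $M\xrightarrow{\id}M$ with $M$ relatively projective, so it is relatively projective too. Now apply Proposition \ref{prop:chouinard}.
\end{proof}

The next lemma is needed for optimality, and again in Section 6. Let $E$ be a $p$-group and $\zeta\in\Hom(E,k)=H^1(E,k)$. Write $\Pi_n(\zeta)$ for the module of polynomials in $k[t]$ of degree less than $n$, on which $g\in E$ acts by $t\mapsto t+\zeta(g)$.

\begin{lemma}\label{lem:poly}
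Let $L=\ker\zeta$ and $n=|E:L|$. Then $\Pi_n(\zeta)\cong k[E/L]$. If the image of $\zeta$ in $\Ext^1_{kE}(M,M)$ is zero, then $M$ is projective relative to $L$.
\end{lemma}
\begin{proof}
Evaluation at the $n$ points of $\zeta(E)$ gives the isomorphism. The class $\zeta$ is represented by $0\to k\to\Pi_2(\zeta)\xrightarrow{\pi}k\to0$, where $\pi$ takes the coefficient of $t$. If $\pi\otimes M$ splits, so does $\pi^{\otimes(n-1)}\otimes M$. Multiplication of polynomials factors $\pi^{\otimes(n-1)}$ through $\Pi_n(\zeta)$, and so $M\mid k[E/L]\otimes M$.
\end{proof}

In the next two proofs we use that $k\oplus D\in\calK(G)$ is strongly $V$-endotrivial if and only if $D\in\gen V$.

\begin{prop}\label{prop:sharp}
Let $V$ be $p$-permutation, and let $Q\in\calX_V$ with $\Phi(Q)\in\calF_V$. There is a weakly $V$-endotrivial complex which is not strongly $V$-endotrivial, but becomes so on every $R\in\calX_V$ containing no conjugate of $Q$.
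\end{prop}
\begin{proof}
Put $E=Q/\Phi(Q)$, and choose an embedding $\zeta$ of $E$ in the additive group of a finite extension of $k$. Form $M=\Pi_{|E|/p}(\zeta)$ over that extension, and regard it as a $kE$-module. It is not projective, but it is free on every proper subgroup of $E$ by Lemma \ref{lem:poly}. Let $D_0$ be the inflation to $Q$ of a free presentation $F_1\to F_0$ of $M$, and put $D=\Ind_Q^GD_0$. The terms of $D$ are projective relative to $\Phi(Q)$, so $k\oplus D$ is weakly $V$-endotrivial.

A proper subgroup $L<Q$ has proper image in $E$. Thus $\Res^Q_LD_0$ is split, and is projective relative to $L\cap\Phi(Q)$. By the Mackey formula, $D$ is $V$-projective on every $R$ as in the statement. If $D$ itself were $V$-projective, then $H_0(D_0)$ would be projective relative to the maximal subgroups of $Q$, since $Q\notin\calF_V$. Then $M$ would be projective relative to the maximal subgroups of $E$, hence projective, a contradiction.
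\end{proof}

\begin{prop}\label{prop:nohom}
If $V$ is projective, a weakly $V$-endotrivial complex $C$ is strongly $V$-endotrivial if and only if the module $H_*(C)$ is $V$-endotrivial. If $V$ is not projective, there are $C,C'\in\calK(G)$ with $H_i(C(P))\cong H_i(C'(P))$ for all $i$ and $P$, exactly one of which is strongly $V$-endotrivial.
\end{prop}
\begin{proof}
The first statement holds because a perfect complex lies in $\gen{kG}$ exactly when its homology is projective.

Let $V$ be nonprojective. We claim that the $V$-projective modules are not closed under extensions. Suppose they are, and let $\Omega_0$ be the kernel of the $V$-projective cover of $k$. Wakamatsu's lemma \cite[Lemma 1.3]{AR91} says that the kernel of a minimal right approximation by an extension-closed class is $\Ext^1$-orthogonal to that class. Thus $\Ext^1_{kG}(V\otimes N,\Omega_0)=0$ for all $N$, and $V^*\otimes\Omega_0$ is projective. As $p\nmid\dim_k\Omega_0$, so is $V$. This proves the claim.

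Choose an extension $0\to M_1\to N\to M_2\to0$ in which $M_1$ and $M_2$ are $V$-projective and $N$ is not. Let $Y$ be the fiber of the composite $M_2\to M_1[1]\to(\Omega k\otimes M_1)[2]$ in the derived category. It is stably isomorphic to $N$, and its homology is $V$-projective and lies in degrees $0$ and $1$. Let $X$ be the part in degrees $0,1,2$ of a projective resolution of $k$. Giving homology the zero differential, put
\[D=H_*(Y)\otimes X\otimes X,\qquad D'=Y\otimes X\otimes H_*(X).\]
These are complexes of projectives with isomorphic homology, and $D\in\gen V$. We have $\tau_{\le1}D'\cong Y$, and truncation commutes with $V\otimes-$. So $D'\in\gen V$ would make $N$ a $V$-projective module. Take $C=k\oplus D$ and $C'=k\oplus D'$.
\end{proof}

\section{Linear independence of relative syzygies}

\begin{definition}
A complex $X$ of projective $kG$-modules with a map $\epsilon:X\to k$ is \textit{admissible} if $H_0(\epsilon)$ is an isomorphism and, for some $m\ge1$, we have $H_i(X)=0$ for $0<i<m$ and $X_i=0$ unless $0\le i\le2m$.
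\end{definition}

\begin{lemma}\label{lem:adm}
If $X$ is admissible, then $\epsilon$ is counital.
\end{lemma}
\begin{proof}
Let $\eta:k\to L$ be the map to the cone of $\epsilon$. We must show that $\eta\otimes X:X\to L\otimes X$ is zero. Its composite with $L\otimes\epsilon$ is $\eta\epsilon=0$, so it factors through $(L\otimes L)[-1]$. The homology of $L$ lies in degrees at least $m+1$, so that of $(L\otimes L)[-1]$ lies in degrees at least $2m+1$. Such a complex receives no nonzero morphism from a complex of projectives in degrees at most $2m$.
\end{proof}

For the rest of this section, fix a nonprojective indecomposable summand $M$ of $V$. For admissible $X$, set
\[C_X=\cone\big(\ev\otimes\epsilon:M^*\otimes M\otimes X\to k\big).\]
This complex has $k$ in degree zero and projective modules elsewhere. It is strongly $V$-endotrivial by Lemmas \ref{lem:syz} and \ref{lem:adm}.

Write $X\preceq X'$ if some chain map $M\otimes X\to M\otimes X'$ induces an automorphism of $H_0=M$. That automorphism can then be taken to be the identity. This relation is a preorder, and we call $X$ and $X'$ \textit{$M$-equivalent} if $X\preceq X'\preceq X$.

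\begin{lemma}\label{lem:power}
For every integer $n\ne0$, we have $M\otimes X\in\gen{D_{n[C_X]}}\subseteq\gen X$.
\end{lemma}
\begin{proof}
The inclusion follows from Lemma \ref{lem:syz} and \eqref{eq:D}, and we may assume that $n>0$. Let $C$ be the cap of $C_X^{\otimes n}$ and put $\calJ=\gen{D_{n[C_X]}}$. Every object of $\calJ$ is perfect, whereas $M$ and $M\otimes C$ are not. By Lemma \ref{lem:one}, every perfect summand of $M\otimes C$ therefore lies in $\calJ$.

Let $\Omega$ be the kernel of $\ev:M^*\otimes M\to k$. The lowest homology of $C_X$ is $H_1(C_X)=\Omega$, so $H_n(C_X^{\otimes n})=\Omega^{\otimes n}$ has dimension prime to $p$. It is the sum of $H:=H_n(C)$ and a $V$-projective module. Hence $p\nmid\dim_kH$.

Let $L=\cone(\epsilon)$, whose homology lies in degrees at least two. Since $M\otimes\ev$ splits, we have $M\otimes C_X\simeq M\otimes\big(L\oplus(\Omega\otimes X)[1]\big)$. Iterating, with $N=M\otimes\Omega^{\otimes n}$, we obtain
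\[M\otimes C_X^{\otimes n}\simeq(N\otimes X^{\otimes n})[n]\oplus Y',\qquad H_n(Y')=0.\]
By Krull--Schmidt, $M\otimes C$ has a summand $Y[n]$ such that $Y\mid N\otimes X^{\otimes n}$ and $N_0:=H_0(Y)\cong M\otimes H$. As $Y$ is perfect, $Y\in\calJ$.

The module $N_0$ is a summand of $N$, and counitality provides a map $X\to X^{\otimes n}$ inducing the identity on $H_0$. The resulting composite
\[N_0\otimes X\to N\otimes X^{\otimes n}\to Y\to N\otimes X^{\otimes n}\to N\to N_0\]
is the identity on $H_0$, so it equals $N_0\otimes\epsilon$. After tensoring with $X$, it becomes a split epimorphism onto $N_0\otimes X$ which factors through $Y\otimes X$. Thus $M\otimes H\otimes X\in\calJ$. Since $p\nmid\dim_kH$, we conclude that $M\otimes X\in\calJ$.
\end{proof}

\begin{theorem}\label{thm:indep}
As $X$ runs over a set of admissible complexes, no two of which are $M$-equivalent, the classes $[C_X]$ are linearly independent in $\sE/\eE$.
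\end{theorem}
\begin{proof}
Suppose that $c=\sum_{i=1}^rn_i[C_{X^{(i)}}]$ lies in $\eE$, with $r\ge1$ and all $n_i\ne0$. Number the complexes so that $X^{(1)}$ is maximal among them for $\preceq$. The complex $D_c$ is perfect by \eqref{eq:D}, and it is a module, so it is projective. Lemma \ref{lem:power} and \eqref{eq:D} now give
\[M\otimes X^{(1)}\in\gen{kG\oplus X^{(2)}\oplus\dots\oplus X^{(r)}}.\]
By Lemma \ref{lem:syz}(a), the map $M\otimes X^{(1)}\to M$ factors through $M\otimes(kG\oplus X^{(2)}\oplus\dots\oplus X^{(r)})\to M$. Taking $H_0$, we get $\id_M=f_0+f_2+\dots+f_r$. Here $f_0$ factors through a projective module, and for $i\ge2$ the map $f_i$ is induced by a chain map $M\otimes X^{(1)}\to M\otimes X^{(i)}$. The ring $\End_{kG}(M)$ is local and $f_0$ is not invertible. So some $f_i$ with $i\ge2$ is invertible, and $X^{(1)}\preceq X^{(i)}$. This contradicts the choice of $X^{(1)}$.
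\end{proof}

\begin{corollary}\label{cor:fg}
If $V$ is projective, then $\sE=\eE$ is finitely generated. Otherwise $\sE/\eE$ has infinite rank.
\end{corollary}
\begin{proof}
The first statement is \cite[Theorems 9.7, 11.1]{M24}. For the second, let $X^{(m)}$ be the part in degrees $0,\dots,m$ of a projective resolution of $k$. It is admissible for $m\ge1$. Suppose that $X^{(m')}\preceq X^{(m)}$ with $m'>m$. Applying $\tau_{\le m}$ gives a section of $M\otimes X^{(m)}\to M$ in the derived category. This forces $M$ to be projective, a contradiction. So Theorem \ref{thm:indep} applies.
\end{proof}

\section{The case of $q(V)=2$}

Throughout this section $q(V)=2$, so $p=2$. All sources of $V$ are trivial, and $\gen V=\gen{\bigoplus_{P\in\calP}k[G/P]}$, with $\calP$ as in Theorem \ref{thm:B}. For $P\in\calP$ we put $\Nb=N_G(P)/P$. This group has even order, since $P$ is not a Sylow subgroup.

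\subsection{Complexes for the group of order two}

Let $P=\gen g$ and $I=\Z\setminus\{0,-1\}$. Using the maps $1+g$, the augmentation $kP\to k$, and its dual, define
\begin{align*}
X_s&=(kP\to\dots\to kP)&&\text{in degrees }s,\dots,0,&&\text{for }s\ge0,\\
X_s&=(k\to kP\to\dots\to kP\to k)&&\text{in degrees }0,\dots,s,&&\text{for }s\le-2.
\end{align*}
A \textit{sphere} is a shift of $k$, of a complex $kP\to\dots\to kP\to k$, or of the dual of such a complex. Up to homotopy, the spheres are the shifts of the tensor powers of the invertible complex $kP\to k$. Comparing components degree by degree shows that all these complexes have local endomorphism rings with residue field $k$.

\begin{theorem}[Dugger--Hazel--May]\label{thm:DHM}
Every indecomposable object of $\calK(P)$ is a sphere or a shift of some $X_s$.
\end{theorem}
\begin{proof}
For $k=\F_2$ this is \cite[Theorem 1.1]{DHM24}, since projective modules over the constant Mackey ring correspond to permutation modules. The result extends to a finite field $k$, because $Y\mid k\otimes_{\F_2}Y$, and hence to $\overline{\F}_2$. So the variety of complexes with prescribed terms is the union of finitely many orbits of $\F_2$-points. This remains true over every algebraically closed field, and the Noether--Deuring theorem gives the general case.
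\end{proof}

Fix $s\in I$. Let $\omega$ be the functor $Y\mapsto H_*(Y)$ if $s>0$, and $Y\mapsto H_*(Y(P))$ if $s<0$. It takes values in graded vector spaces and commutes with tensor products and duals. Let $\epsilon_s:X_s\to k$ be the evident map, which is the augmentation or the identity in degree zero. The space $\omega(X_s)$ has a basis $e_s,e'_s$ in degrees $0$ and $s$, with $\epsilon_s(e_s)=1$, and the other of the two functors vanishes on $X_s$. The cone $L_s$ of $\epsilon_s$ is a sphere with $\omega(L_s)=k[s+1]$.

If $L$ is a sphere, then $X_s\otimes L$ is indecomposable. Theorem \ref{thm:DHM} therefore gives
\begin{equation}\label{eq:twist}
X_s\otimes L\simeq X_s[d],\qquad\text{where }\omega(L)=k[d].
\end{equation}
Each $\epsilon_s$ is counital. For $s>0$ this is Lemma \ref{lem:adm}. For $s<0$, the obstruction lies in $\Hom(X_s,L_s\otimes X_s)=\Hom(X_s,X_s[s+1])$. These two complexes overlap in two degrees, where they are $kP\to k$ and $k\to kP$. Every chain map between them is null-homotopic by a homotopy $k\to k$.

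\begin{definition}
For $Y\in\calK(P)$, define graded subspaces of $\omega(Y)$ by
\[Z_s(Y)_i=\{f(e_s)\mid f:X_s[i]\to Y\},\qquad B_s(Y)=Z_s(Y^*)^\perp.\]
An indecomposable $Y$ is \textit{$s$-large} if it is a sphere or a shift of $X_t$ with $t/s\ge1$.
\end{definition}

\begin{lemma}\label{lem:table}
Let $Y$ be indecomposable. If $Y$ is $s$-large, then $Z_s(Y)=\omega(Y)$ and $B_s(Y)=0$. Otherwise $Z_s(Y)=B_s(Y)$, and up to shift one of the following holds:
\begin{itemize}
\item $Y=X_t$ with $0<t/s<1$, and $Z_s(Y)=ke'_t$;
\item $Y=kP$ and $s>0$, and $Z_s(Y)$ is the socle of $kP$;
\item $\omega(Y)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Duals of spheres are spheres, and $X_t^*\cong X_t[-t]$, so it suffices to compute $Z_s$. For a sphere $L$, use $\epsilon_s\otimes L$ and \eqref{eq:twist}. The case $Y=kP$ is immediate.

Let $t/s>0$. The class $e'_t$ comes from the sphere $L_t[-1]\to X_t$, so it lies in $Z_s(X_t)$. If $t/s\ge1$, there is a chain map $X_s\to X_t$ which is the identity wherever the terms agree. For $t<s<0$ its last component is the inclusion $k\to kP$. Thus $e_t\in Z_s(X_t)$.

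Suppose instead that $t/s<1$. A chain map $X_s\to X_t$ which is invertible in degree zero is successively invertible in each degree where the terms agree. It then fails to commute with the next differential. Thus $e_t\notin Z_s(X_t)$.
\end{proof}

We can now define the functor $E_s=Z_s/B_s$. For indecomposable $X\in\calK(P)$, let $\mu_X(Y)$ be the quotient of $\Hom(X,Y)$ by the morphisms which are not split monomorphisms. Its dimension is the multiplicity of $X$ in $Y$. Put $E_\infty=\bigoplus_L\mu_L$, where $L$ runs over the isomorphism classes of spheres. Finally, write $s^+=s+s/|s|$.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item The functors $E_s$ and $E_\infty$ commute naturally with tensor products and duals.
\item Put $\mu_i=\mu_{X_s[i]}$. Then $E_s(Y)_i$ has a natural filtration whose factors, from bottom to top, are $\mu_{i-s}(Y)$, $E_{s^+}(Y)_i$, and $\mu_i(Y)$.
\end{enumerate}
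\end{lemma}
\begin{proof}
(a) Duality for $E_s$ follows from the definition. A section of $\epsilon_s\otimes X_s$ sends $e_s$ to $e_s\otimes e_s$, for degree reasons. Hence $Z_s(Y)\otimes Z_s(Y')\subseteq Z_s(Y\otimes Y')$. It follows that contracting an element of $Z_s(Y^*\otimes Y'^*)$ with an element of $Z_s(Y')$ gives an element of $Z_s(Y^*)$. Therefore $B_s(Y)\otimes Z_s(Y')\subseteq B_s(Y\otimes Y')$, and we obtain a natural map $E_s(Y)\otimes E_s(Y')\to E_s(Y\otimes Y')$.

We check that this map is bijective for indecomposable $Y$ and $Y'$. Put $Y''=Y\otimes Y'$. If both are $s$-large, then $Z_s=\omega$ on $Y''$ and on its dual, so $E_s(Y'')=\omega(Y'')$, as required. Otherwise we must show that $E_s(Y'')=0$, and we may assume that $Y$ is in one of the first two cases of Lemma \ref{lem:table}. By Lemma \ref{lem:syz}(a), the evaluation $Y''^*\otimes Y''\to k$ factors through the counital map $Y\to k$, which vanishes on $Z_s(Y)$. So $Z_s(Y''^*)$ and $Z_s(Y'')$ pair to zero, and $E_s(Y'')=0$.

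For $E_\infty$, tensor products of morphisms induce maps $\mu_L(Y)\otimes\mu_{L'}(Y')\to\mu_{L\otimes L'}(Y\otimes Y')$, because spheres are invertible. Their sum is bijective, since $\gen{X_t}$ contains no sphere. Evaluation then pairs $\mu_L(Y)$ perfectly with $\mu_{L^*}(Y^*)$.

(b) Lemma \ref{lem:table} gives $B_s\subseteq B_{s^+}\subseteq Z_{s^+}\subseteq Z_s$. The rules $f\mapsto f(e_s)$ and $f\mapsto f(e'_s)$ induce natural isomorphisms $\mu_i\cong(Z_s/Z_{s^+})_i$ and $\mu_i\cong(B_{s^+}/B_s)_{i+s}$. Indeed, they do so on $X_s[i]$, and all three functors vanish on every other indecomposable.
\end{proof}

\subsection{Local data and h-mark homomorphisms}

Let $Y\in\calK(G)$ and $P\in\calP$. We apply the functors above to $\Res^G_PY$, omitting the restriction from the notation. The group $N_G(P)=C_G(P)$ acts on $\Res^G_PY$ by automorphisms, so it acts on $E_s(Y)$ and $\mu_X(Y)$. The subgroup $P$ acts trivially, because $E_s(-)_i$ and $\mu_X$ have dimension at most one on each indecomposable object of $\calK(P)$. We thus obtain $k\Nb$-modules, and by naturality Lemma \ref{lem:E} holds equivariantly.

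\begin{lemma}\label{lem:puig}
Let $X\in\calK(P)$ be indecomposable and not a shift of $kP$, and let $Y\in\calK(G)$.
\begin{enumerate}
\item If $Y\in\gen V$, then $\mu_X(Y)$ and all $E_s(Y)$ are projective $k\Nb$-modules.
\item If $Y\notin\gen V$ is indecomposable, then $\mu_X(Y)$ has no nonzero projective summand.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Psi$ be $\mu_X$ or $E_s$. It vanishes on shifts of $kP$, and hence on transfers from the trivial subgroup. For $R\in\calP$ and $f\in\End_{\calK(R)}(Y)$, the Mackey formula gives
\[\Psi(\tr_R^Gf)=\begin{cases}\tr_1^{\Nb}\Psi(f)&\text{if }R=P,\\0&\text{otherwise.}\end{cases}\]
If $Y\in\gen V$, then $\id_Y$ is a sum of such transfers. So (a) follows from Higman's criterion.

For (b), the projection onto a nonzero projective summand of $\mu_X(Y)$ would have the form $\tr_1^{\Nb}\phi$. By Krull--Schmidt, $\phi=\mu_X(f)$ for some $f\in\End_{\calK(P)}(Y)$. Then $\tr_P^Gf$ is not nilpotent, so it is an automorphism of $Y$. This gives $Y\mid k[G/P]\otimes Y$, a contradiction.
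\end{proof}

\begin{theorem}\label{thm:criterion}
A complex $C\in\calK(G)$ is strongly $V$-endotrivial if and only if the following hold.
\begin{enumerate}
\item $\dim_kH_*(C(Q))=1$ for all $Q\in\calX_V$.
\item $H_*(C)$ is a $V$-endotrivial $kG$-module.
\item For all $P\in\calP$ and $s\in I\cup\{\infty\}$, the $k\Nb$-module $E_s(C)$ is endotrivial.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Theorem 7.2]{M24}, (a) says that $C^*\otimes C\simeq k\oplus D$ with $D$ a complex of $V$-projective $p$-permutation modules. Given this, (b) says that $H_*(D)$ is $V$-projective, and (c) says that all $E_s(D)$ are projective. So necessity follows from Lemma \ref{lem:puig}(a).

Conversely, assume (a)--(c). The modules $\mu_L(D)$ are projective for all spheres $L$. By Lemma \ref{lem:E}(b), if $\mu_{X_s[i-s]}(D)$ is projective, then so is $\mu_{X_s[i]}(D)$. These modules vanish for large $|i|$, so they are all projective.

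Suppose that $D'\notin\gen V$ is an indecomposable summand of $D$. By Lemma \ref{lem:puig}(b), each $\Res^G_PD'$ is a sum of shifts of $kP$. The $V$-projective module $H_*(D')$ is then free on every $P\in\calP$. Hence it is projective and splits off $D'$, so it is zero. Therefore $\Res^G_PD'\simeq0$ for all $P\in\calP$. As the terms of $D'^*$ are $V$-projective, we get $D'^*\otimes D'\simeq0$. Thus $D'\simeq0$, a contradiction.
\end{proof}

An endotrivial $k\Nb$-module is the sum of an indecomposable module of odd dimension and a projective module. This justifies the next definition.

\begin{definition}
Let $C$ be strongly $V$-endotrivial, $P\in\calP$, and $s\in I$. The \textit{h-mark} $h_C(P,s)$ is the unique degree in which $E_s(C)$ is not projective, or equivalently has odd dimension. We set
\[j_C(P,s)=\frac{h_C(P,s^+)-h_C(P,s)}{s}.\]
\end{definition}

By Lemmas \ref{lem:E}(a) and \ref{lem:puig}(a), each h-mark is a homomorphism $\sE\to\Z$. Lemma \ref{lem:E}(b) gives the identity
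\[z^{h_C(P,s)}+z^{h_C(P,s^+)}=(1+z^s)\sum_i\dim_k\mu_{X_s[i]}(C)\,z^i\qquad\text{in }\F_2[z^{\pm1}].\]
Hence $j_C(P,s)$ is an integer, and it is zero unless a shift of $X_s$ is a summand of $\Res^G_PC$. We obtain a homomorphism $j:\sE\to\bigoplus_{\calP\times I}\Z$. By Lemma \ref{lem:syz}, the complexes
\[C_{P,s}=\cone(\Ind_P^GX_s\to k)\qquad(P\in\calP,\ s\in I)\]
are strongly $V$-endotrivial.

\begin{theorem}\label{thm:two}
The map $j$ sends the classes $[C_{P,s}]$ to the standard basis, and $\ker j=\eE$. Consequently
\[\sE=\eE\oplus\bigoplus_{P\in\calP,\ s\in I}\Z\cdot[C_{P,s}].\]
\end{theorem}
\begin{proof}
By the Mackey formula, $\Res^G_P\Ind_P^GX_s\simeq X_s^{\oplus|\Nb|}\oplus F$, where $F$ is a sum of shifts of $kP$ and is zero if $s<0$. The map to $k$ is $\epsilon_s$ on each copy of $X_s$, and on $F$ it factors through $\epsilon_s$. Hence
\[\Res^G_PC_{P,s}\simeq L_s\oplus X_s[1]^{\oplus(|\Nb|-1)}\oplus F[1].\]
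As $|\Nb|$ is even, the h-marks at $(P,s)$ and $(P,s^+)$ are $1$ and $s+1$. So $j$ takes the value $1$ at $(P,s)$ and $0$ at $(P,t)$ for $t\ne s$. For $R\in\calP\setminus\{P\}$, the restriction to $R$ is the cone of a map from a sum of shifts of $kR$ to $k$. Such a cone is a sum of a sphere and shifts of $kR$, so $j$ vanishes at every $(R,t)$. This proves the first claim.

If $C$ is $V$-endosplit-trivial, then $E_s(C)\otimes E_s(C)^*$ lies in degree zero. So $E_s(C)$ lies in one degree, and no shift of $X_s$ occurs in $\Res^G_PC$. Thus $j_C=0$.

Conversely, let $C$ be a cap with $j_C=0$. Fix $P$ and $s$, and put $\mu_i=\mu_{X_s[i]}(C)$. Suppose that some $\mu_i$ is nonzero. Among such indices, let $a$ minimize $i/s$ and let $b$ maximize it. Lemma \ref{lem:E}(b) gives exact sequences
\[0\to E_{s^+}(C)_a\to E_s(C)_a\to\mu_a\to0,\qquad0\to\mu_b\to E_s(C)_{b+s}\to E_{s^+}(C)_{b+s}\to0.\]
Neither $\mu_a$ nor $\mu_b$ is projective, by Lemma \ref{lem:puig}(b). So both $a$ and $b+s$ belong to $\{h_C(P,s),h_C(P,s^+)\}$. Since $a\ne b+s$, this contradicts $j_C=0$.

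Thus $\Res^G_PC$ is a sum of spheres and shifts of $kP$. Since $E_\infty(C)$ is endotrivial, $\mu_L(C)$ is projective for all but one sphere $L$. By Lemma \ref{lem:puig}(b), only that sphere occurs. Write $C^*\otimes C\simeq k\oplus D$. Then each $\Res^G_PD$ is a sum of copies of $k$ and shifts of $kP$. As $D\mid\bigoplus_{P\in\calP}\Ind_P^G\Res^G_PD$, the complex $D$ is split, and $H_i(D)$ is projective for $i\ne0$.

Choose $i$ with $\dim_kH_i(C)$ odd. For $l\ne i$, the module $H_l(C)\otimes H_i(C)^*$ is a summand of $H_{l-i}(D)$. So $H_l(C)$ is projective and splits off $C$, and it must be zero. Hence $D\simeq H_0(D)$, and $C$ is $V$-endosplit-trivial.
\end{proof}

\section{The case of $q(V)>2$}

We now assume the hypotheses of Theorem \ref{thm:B}(c), and fix an indecomposable summand $M$ of $V$ whose vertices have order greater than two. By Theorem \ref{thm:indep}, our task is to construct many admissible complexes which are not $M$-equivalent. The hypotheses are used only in the first lemma.

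\begin{lemma}\label{lem:e}
There is a morphism $e:T\to k$ in ${}_{kG}\stmod$ such that $M\otimes e$ is neither zero nor a split epimorphism.
\end{lemma}
\begin{proof}
Let $E$ be a $p$-subgroup of least order on which $M$ is not projective. It is elementary abelian by \cite{Ch76}. If $|E|=2$, let $e$ be the augmentation $k[G/E]\to k$. Then $M\otimes e$ is nonzero by adjunction, and it does not split because $M$ is not projective relative to $E$. This covers the case where $p=2$ and $V$ is $p$-permutation.

Assume that $|E|>2$. We claim that there is $\zeta\in H^n(E,k)$, for some $n$, whose image $\zeta_M$ in $\widehat{\Ext}{}^*_{kE}(M,M)$ is nonzero and nilpotent. If $p$ is odd, take any nonzero $\zeta\in H^1(E,k)$. Then $\zeta^2=0$, and $\zeta_M\ne0$ by Lemma \ref{lem:poly} and the minimality of $E$.

If $p=2$, choose linearly independent $x,y\in H^1(E,\F_2)$. The cone of $x_M$ is a shift of the projective module $M\otimes k[E/\ker x]$, so $x_M$ is invertible. Put $\theta=y_Mx_M^{-1}$. Suppose that its minimal polynomial is squarefree. Since $k$ is perfect, after a finite field extension $\theta$ has a nonzero eigenprojection, with eigenvalue $\lambda$ say. This projection splits off a nonprojective summand of $\Res^G_EM$ on which $y-\lambda x$ acts as zero, contrary to Lemma \ref{lem:poly} and the minimality of $E$. So the minimal polynomial is not squarefree, and $\nu(\theta)$ is nonzero and nilpotent for some polynomial $\nu$ over $k$. With $n=\deg\nu$, the class $\zeta=x^n\nu(y/x)$ proves the claim.

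Let $e:\Ind_E^G\Omega^nk\to k$ be adjoint to $\zeta$. Then $M\otimes e$ is adjoint to $\zeta_M$, so it is nonzero. If it splits, then stably $\id_M=\tr_E^G(\zeta_Mf)$ for some $f$. Restrict this equation to $E$. As $M$ is projective on proper subgroups of $E$, the Mackey formula gives
\[\id_M=\sum_{g\in N_G(E)/E}({}^g\zeta)_M\cdot{}^gf\qquad\text{in }\widehat{\Ext}{}^*_{kE}(M,M).\]
The elements $({}^g\zeta)_M$ are nilpotent and graded central, so they generate a nilpotent ideal. This is impossible, since the ring is nonzero.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $M_r\to\dots\to M_1\to M_0=k$ be a chain of morphisms in ${}_{kG}\stmod$. There is an admissible complex $X$ such that the chain
\[\tau_{\le2r}X\to\dots\to\tau_{\le r+1}X\to\tau_{\le r}X=k\]
is stably isomorphic to the given one, by an isomorphism which is the identity on $k$.
\end{lemma}
\begin{proof}
Put $M_{r+1}=0$ and $Y_0=k$. Suppose that we have constructed a complex $Y_{i-1}$ with homology in degrees less than $r+i$, together with a stable isomorphism to $M_{i-1}$. The cone of $M_i\to M_{i-1}$ is stably isomorphic to $H[r+i+1]$ for some module $H$. Ordinary and Tate $\Ext$ agree in positive degrees. By induction on the number of homology groups, the stable map $Y_{i-1}\to H[r+i+1]$ therefore lifts to the derived category.

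Let $Y_i$ be the fiber of this lift. Then $\tau_{\le r+i-1}Y_i=Y_{i-1}$, the only new homology is $H$ in degree $r+i$, and $Y_i\to Y_{i-1}$ is stably isomorphic to $M_i\to M_{i-1}$.

The complex $Y_{r+1}$ is stably zero, so it is quasi-isomorphic to a bounded complex $X$ of projectives without contractible summands. Its homology lies in degrees $0,r+1,\dots,2r+1$. Since projectives are injective, $X$ lies in degrees $0,\dots,2r+1$. Thus $X$ is admissible, with $m=r+1$.
\end{proof}

\begin{construction}
Complete the map $e$ of Lemma \ref{lem:e} to an exact triangle. Rotating it repeatedly gives a chain
\[T_5\xrightarrow{e_5}T_4\to\dots\to T_1\xrightarrow{e_1=e}T_0=k,\]
in which any two consecutive maps are part of an exact triangle.

A \textit{system} $\mathbf U=(U;U_1,\dots,U_5;v)$ consists of a finite-dimensional vector space $U$, five subspaces $U_i$, and a linear form $v:U\to k$. Choose a complement $U_i^c$ of each $U_i$, and factor $e_i\otimes U$ as
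\[T_i\otimes U\xrightarrow{\ \id\oplus e_i\ }(T_i\otimes U_i^c)\oplus(T_{i-1}\otimes U_i)\xrightarrow{\ \beta_i=e_i\oplus\id\ }T_{i-1}\otimes U.\]
These ten maps, followed by $v:T_0\otimes U\to k$, form a chain of length eleven. Let $X(\mathbf U)$ be an admissible complex realizing it as in Lemma \ref{lem:realize}.
\end{construction}

\begin{prop}\label{prop:system}
If $X(\mathbf U)\preceq X(\mathbf U')$, there is a linear map $\phi:U\to U'$ such that $v'\phi=v$ and $\phi(U_i)\subseteq U_i'$ for all $i$.
\end{prop}
\begin{proof}
We work in the Krull--Schmidt category ${}_{kG}\stmod$. A morphism is \textit{right minimal} if it vanishes on no nonzero summand of its source. In an exact triangle, this holds exactly when the preceding morphism lies in the radical of the category.

Write $M\otimes e=(\theta_1,0)$ with $\theta_1:\Theta_1\to M$ right minimal. The chain $M\otimes T_\bullet$ then has a direct summand
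\[\Theta_5\xrightarrow{\theta_5}\Theta_4\to\dots\to\Theta_1\xrightarrow{\theta_1}\Theta_0=M,\]
obtained by rotating a triangle on $\theta_1$. All three maps of this triangle are radical. For $\theta_1$ this holds because it does not split, for the map out of $M$ because $\theta_1\ne0$, and for the map into $\Theta_1$ by minimality. Hence every $\theta_i$ is radical and right minimal. Also every $\Theta_i$ is nonzero, since otherwise the triangle would contain a radical isomorphism and be zero.

Let $\Lambda$ be the endomorphism algebra of the chain $\Theta_\bullet$. An idempotent of $\Lambda$ which vanishes on $\Theta_0$ vanishes on each $\Theta_i$ in turn, by right minimality. As $M$ is indecomposable, $\Lambda$ is local.

Choose a map $M\otimes X(\mathbf U)\to M\otimes X(\mathbf U')$ inducing the identity on $H_0$. Its truncations give a morphism between the two chains of length eleven, tensored with $M$. Passing to direct summands, we may replace $M\otimes T_i$ by $\Theta_i$ throughout. The components $f_i:\Theta_i\otimes U\to\Theta_i\otimes U'$ commute with the $\theta_i$, so they define an element $f\in\Lambda\otimes\Hom_k(U,U')$. For $u\in U$ and $\lambda\in U'^*$, let $f_{\lambda,u}\in\Lambda$ be the corresponding matrix entry.

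Suppose that $u\in U_i$ and $\lambda(U_i')=0$. The map $\Theta_{i-1}\to\Theta_{i-1}\otimes U$ given by $u$ lifts through $\beta_i$, while $(\id\otimes\lambda)\beta_i'$ factors through $\theta_i$. So the component of $f_{\lambda,u}$ on $\Theta_{i-1}$ factors through $\theta_i$ and is not invertible. Hence $f_{\lambda,u}\in\rad\Lambda$. Next, we have $(\id\otimes v')f_0=\id\otimes v$. So for every $u\in U$, the element $f_{v',u}-v(u)$ vanishes on $\Theta_0$ and lies in $\rad\Lambda$.

Choose a $k$-linear map $\rho:\Lambda\to k$ with $\rho(1)=1$ and $\rho(\rad\Lambda)=0$. Then $\phi=(\rho\otimes\id)(f)$ has the required properties.
\end{proof}

Choose a representative $N$ of each isomorphism class of indecomposable finite-dimensional $k\langle x,y\rangle$-modules. We encode $N$ by five subspaces in the classical way. Let $U=N\oplus N$, and take $N\oplus0$, $0\oplus N$, and the graphs of $1$, $x$, and $y$. Adding any nonzero linear form $v$ gives a system $\mathbf U_N$. Set $C_N=C_{X(\mathbf U_N)}$.

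\begin{theorem}\label{thm:wild}
The classes $[C_N]$ are linearly independent in $\sE/\eE$. The rank of $\sE$ is $\max(\aleph_0,|k|)$.
\end{theorem}
\begin{proof}
A linear map $N\oplus N\to N'\oplus N'$ respecting the five subspaces has the form $a\oplus a$ for a module homomorphism $a$. Suppose that $X(\mathbf U_N)$ and $X(\mathbf U_{N'})$ are $M$-equivalent. Proposition \ref{prop:system} gives homomorphisms $a:N\to N'$ and $a':N'\to N$ with $v\circ(a'a\oplus a'a)=v$. So $a'a$ is not nilpotent, and hence is invertible. As $N'$ is indecomposable, $N\cong N'$. Linear independence now follows from Theorem \ref{thm:indep}.

The modules $k[x]/(x-\lambda)^n$, with $y$ acting as zero, give $\max(\aleph_0,|k|)$ isomorphism classes. There are no more than this many isomorphism classes of bounded complexes, so the rank is as claimed.
\end{proof}

\end{document}
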